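# Mirrored parasitic-free gate: A symmetry-protected switch between idle and entangled states

Claude

*Autonomous unpublished manuscript*

**Abstract.** The parasitic-free gate of Xu and Ansari removes the $ZZ$ interaction from idle and driven qubits by retuning a coupler and calibrating the drive amplitude. We show that a symmetry can replace both steps. Take two qubits with equal and opposite anharmonicities, and let the drive on one be the time reverse of the drive on the other. In the untruncated rotating-wave Kerr model, the gate is then $ZZ$-free for every coupling, amplitude and pulse shape, up to the point where a computational state leaks completely. Its unitary part is exactly a partial iSWAP up to single-qubit rotations, and no tunable element is needed. Without driving, the conditional phase is exactly $0$ or $\pi$ for any flux waveform. This gives a CZ gate with an error bound that is uniform over a wide range of control errors.

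## I. Introduction

A quantum processor needs qubits that entangle on demand and otherwise stay independent. In superconducting circuits both requirements are spoiled by the $ZZ$ interaction. It has a static part, present at idle, and a dynamic part induced by driving.

The static part can be cancelled with couplers [1], or by pairing a transmon with a flux qubit of positive anharmonicity [2,3]. For driven gates, one energy shift is usually balanced against another. This has been done by choosing the cross resonance (CR) amplitude [4], by adding off-resonant tones [5,6], and by driving a resonator [7].

Xu and Ansari joined the two cancellations in their parasitic-free (PF) gate [8,9]. A coupler moves the circuit from a $ZZ$-free idle point to a working point, where the total $ZZ$ vanishes at a particular "freedom amplitude". The zeros are curves in the plane of coupler frequency and amplitude, and 30 ns of the 105 ns gate in Ref. [8] is spent retuning the coupler. Heya and Kanazawa drove both qubits at each other's frequency, and noted that residual $ZZ$ keeps their gate from being exactly of iSWAP type [10]. The cancellations above are calibrated, so in general they are lost when the drive changes.

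Symmetry offers stronger protection. Kiefer *et al.* used chiral and time-reversal symmetry to protect a geometric gate between atoms [11], and its phase was later identified as a $\mathbb Z_2$ invariant [12]. Chen *et al.* emulated a similar dark state in modulated transmons [13]. These works use controls that conserve the excitation number, so they do not cover microwave driving.

Here we introduce a mirrored PF gate, in which $ZZ$ vanishes identically in the coupling and the drive. To our knowledge it is the first microwave gate between weakly anharmonic qubits with this property. The price is a hardware condition: the anharmonicities must be equal and opposite, which excludes a pair of transmons. All results are analytic, and all quoted numbers are evaluations of the stated formulas.

## II. Principles

Consider qubits Q1 and Q2 with frequencies $\omega_{1,2}$, detuning $\Delta=\omega_1-\omega_2$, exchange coupling $g$ and anharmonicities $\delta_1=-\delta_2=\delta\neq0$. We make the rotating-wave approximation and use the frame rotating at $\bar\omega=(\omega_1+\omega_2)/2$. With $n_q=a_q^\dagger a_q$ and $\hbar=1$,

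$$
H(t)=\frac{\Delta}{2}(n_1-n_2)+\frac{\delta}{2}\big[n_1(n_1-1)-n_2(n_2-1)\big]+g(a_1^\dagger a_2+a_2^\dagger a_1)+\sum_{q=1,2}\big(f_qa_q^\dagger+f_q^*a_q\big).
\tag{1}
$$

All oscillator levels are kept. The real controls $\Delta,g$ and the complex drives $f_q$ may depend on time.

Define $N=n_1+n_2$, $J_z=(n_1-n_2)/2$ and $J_x+iJ_y=a_1^\dagger a_2$. The Kerr term equals $\delta(N-1)J_z$. Without driving, the sector with $N$ excitations is therefore a spin $N/2$ in a field:

$$
H_N=D_NJ_z+2gJ_x,\qquad D_N=\Delta+(N-1)\delta .
\tag{2}
$$

Its eigenstates and energies are

$$
|\widetilde{n_1n_2}\rangle=e^{-i\beta_NJ_y}|n_1n_2\rangle,\qquad \tilde E_{n_1n_2}=\tfrac12(n_1-n_2)E_N,
\tag{3}
$$

where $\beta_N=\arctan(2g/D_N)$ and $E_N=\operatorname{sgn}(D_N)\sqrt{D_N^2+4g^2}$. An idle point is any setting with $D_1,D_2\ne0$. Its four dressed states with $n_q\le1$ form the computational basis, and $P$ projects onto their span.

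Now define the mirror operator

$$
\Gamma|n_1n_2\rangle=i^{\,n_1-n_2}|n_2n_1\rangle .
\tag{4}
$$

It is unitary, with $\Gamma^2=1$, $\Gamma a_1^\dagger\Gamma=ia_2^\dagger$ and $\Gamma a_2^\dagger\Gamma=-ia_1^\dagger$. It reverses $J_x$ and $J_z$ and leaves $J_y$ unchanged. By Eq. (3), it commutes with $P$ and acts on the dressed basis as it does on the bare one:

$$
G\equiv P\Gamma P=(S^\dagger\otimes I)\,\mathrm{SWAP}\,(S\otimes I),\qquad S=\operatorname{diag}(1,i).
\tag{5}
$$

We call a pulse on $-T/2\le t\le T/2$ *mirrored* if

$$
f_2(t)=-if_1(-t),\qquad \Delta(-t)=\Delta(t),\qquad g(-t)=g(t).
\tag{6}
$$

The waveform $f_1$ is arbitrary. Substitution in Eq. (1) gives

$$
\Gamma H(t)\Gamma=-H(-t).
\tag{7}
$$

This is the chiral symmetry familiar from driven lattices [14]. The operators $\Gamma U(t,0)\Gamma$ and $U(-t,0)$ solve the same initial-value problem, so they are equal. With $M=U(T/2,0)$, the propagator $U$ of the whole pulse thus obeys

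$$
U\Gamma=M\Gamma M^\dagger .
\tag{8}
$$

The gate on the qubits is the $4\times4$ matrix $A=PUP$. Equation (8) says that $AG$ is Hermitian, and hence $\det A$ is real. Let $W$ be the unitary factor in the polar decomposition of $A$, which is the unitary closest to it. Our main result, proved in Appendix A, is the following.

**For every mirrored pulse with $\det A>0$ there are single-qubit operations $k,k'$ and an angle $\theta\in[0,\pi/2]$ such that**

$$
W=k\,\exp\!\Big[-\frac{i\theta}{2}(ZX+YZ)\Big]\,k' .
\tag{9}
$$

**Moreover, up to a global sign, $W=e^{-iK}$ with**

$$
\operatorname{tr}(K\,ZZ)=0 .
\tag{10}
$$

Since $ZX+YZ$ is locally equivalent to $XX+YY$, the gate is a partial iSWAP with Cartan coordinates $(\theta,\theta,0)$. Equation (10) removes $ZZ$ from the generator in the computational basis, and Eq. (9) shows that no $ZZ$ is hidden by that choice of basis.

The condition on $\det A$ is mild. An idle period has $\det A=1$. As the pulse is scaled up from zero, the sign can change only where $A$ is singular, that is, where some computational state leaks completely.

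For a single CR tone, $ZZ$ can also be absorbed into local rotations, provided the control qubit follows adiabatically [15]. Equations (9) and (10) need neither slow ramps nor weak driving.

## III. Examples of the mirrored PF gate

### A. The idle mode

Equation (3) gives $\tilde E_{00}=\tilde E_{11}=0$ and $\tilde E_{10}=-\tilde E_{01}$. The static interaction $\zeta_s=\tilde E_{11}-\tilde E_{10}-\tilde E_{01}+\tilde E_{00}$ therefore vanishes for all $g$, as found by Zhao *et al.* [2].

For general anharmonicities, the two-excitation block in the same frame has determinant

$$
\det\begin{pmatrix}\Delta+\delta_1&\sqrt2g&0\\ \sqrt2g&0&\sqrt2g\\0&\sqrt2g&-\Delta+\delta_2\end{pmatrix}=-2g^2(\delta_1+\delta_2).
\tag{11}
$$

Static freedom requires a zero eigenvalue of this block. A directly coupled pair with $g\ne0$ can thus idle without $ZZ$ only if $\delta_1+\delta_2=0$. For such a pair, the protection of the driven gate asks nothing more of the qubits.

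No coupler is required. If one is wanted, Appendix D gives a two-mode coupler that preserves the symmetry at all its frequencies.

### B. The entangled mode

*Driven mode:* Keep $\Delta$ and $g\neq0$ fixed at the idle point. Define the dressed modes $b_q^\dagger=e^{-i\beta_1J_y}a_q^\dagger e^{i\beta_1J_y}$, and write the drive as $\sum_q\phi_qb_q^\dagger+\mathrm{H.c.}$ Because $\Gamma$ commutes with $J_y$, the mirror rule becomes $\phi_2(t)=-i\phi_1(-t)$. We choose

$$
\phi_1=\frac{\Omega(t)}{2}\big(e^{i\nu t}+i\kappa e^{-i\nu t}\big),\qquad
\phi_2=\frac{\Omega(t)}{2}\big(\kappa e^{i\nu t}-ie^{-i\nu t}\big).
\tag{12}
$$

Here $\Omega$ is real and even, $\nu=E_1/2$, $\kappa=\tan(\gamma/2)$ and $\gamma=\beta_2-\beta_1$. Each qubit is driven at the other's frequency, as in Ref. [10], and the terms in $\kappa$ cancel the unconditional rotations. The resonant part of this drive is (Appendix B)

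$$
H_{\rm eff}=\frac{\alpha}{2}(ZX+YZ),\qquad \alpha=\Omega\tan\frac\gamma2 .
\tag{13}
$$

This expression is first order in $\Omega$ and exact in $g$. For small $g$ it reduces to the usual CR rate $-\Omega g\delta/[\Delta(\Delta+\delta)]$.

Higher orders in $\Omega$ change $\theta$, $k$ and $k'$, but they cannot change the form of Eq. (9). The same holds for an error common to both amplitudes, and for a shift of $\nu$ made to follow the Stark effect.

Two pulses with $\theta=\pi/4$ give the $ZX_{90}$ gate targeted in Ref. [8], because $ZX$ and $YZ$ commute:

$$
e^{-i\pi(ZX+YZ)/8}\,(ZI)\,e^{-i\pi(ZX+YZ)/8}\,(ZI)=e^{-i\pi ZX/4}.
\tag{14}
$$

The total area $\int|\alpha|\,dt=\pi/2$ equals that of a single CR pulse, and the coupler ramps are gone.

As an illustration, take $(\Delta,\delta,g,\Omega)/2\pi=(50,-250,10,20)$ MHz. The first-order rate is $|\alpha|/2\pi=4.9$ MHz, so $\theta=\pi/4$ takes about 26 ns at full amplitude.

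*Swept mode:* Now set $f_q=0$ and let $\Delta(t)$ and $g(t)$ be arbitrary, with no mirror rule. The pulse may end at a different idle point.

By Eqs. (2) and (3), sector $N$ evolves by the spin-$N/2$ representation of a matrix $u_N\in SU(2)$. Let $p_1$ be the probability that $u_1$ flips a spin $1/2$, and $p_2$ the probability that $u_2$ does not. The state $|\widetilde{11}\rangle$ is the $m=0$ state of a spin 1. Its return amplitude is $|(u_2)_{11}|^2-|(u_2)_{21}|^2$, so

$$
A=1\oplus u_1\oplus(2p_2-1).
\tag{15}
$$

The last entry is real and $\det u_1=1$. The conditional phase is therefore exactly $0$ for $p_2>1/2$ and exactly $\pi$ for $p_2<1/2$. This holds at any speed and for each realization of classical noise in $\omega_1$, $\omega_2$ and $g$. The idle and CZ modes are distinguished by the sign of $\det A$.

## IV. Error mitigation of the mirrored PF gate

We measure coherent error against a target $V$ with the average fidelity [16]

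$$
F=\tfrac1{20}\big[\operatorname{tr}A^\dagger A+|\operatorname{tr}V^\dagger A|^2\big].
\tag{16}
$$

Relaxation is not included.

### A. Error during frequency variation

Take $V=\mathrm{CZ}$ in the swept mode. After local $Z$ corrections, Eq. (15) gives

$$
\operatorname{tr}V^\dagger A=2+2\sqrt{1-p_1}-2p_2\ge4-2p_1-2p_2,\qquad \operatorname{tr}A^\dagger A\ge4-4p_2 .
$$

It follows that $1-F\le p_1+p_2$. Only two populations have to be made small, and no conditional phase has to be calibrated.

Treating $g(t)$ as a direct control, we choose

$$
\Delta(t)=-\delta+\eta+B\tanh(t/\tau),\qquad g(t)=g_0\operatorname{sech}(t/\tau),\qquad B=|\delta|/2 .
\tag{17}
$$

Here $\eta$ is an unknown frequency offset with $|\eta|<B$, and $2g_0\ge B$.

Both sectors are instances of the Demkov–Kunike model [17]. For the Hamiltonian $\frac12[d+B\tanh(t/\tau)]\sigma_z+g_0\operatorname{sech}(t/\tau)\sigma_x$, the flip probability between $t=-\infty$ and $t=\infty$ is

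$$
\mathcal P(d)=\frac{\cosh\pi B\tau-\cos\big(\pi\tau\sqrt{4g_0^2-B^2}\big)}{\cosh\pi d\tau+\cosh\pi B\tau}.
\tag{18}
$$

We have $p_1=\mathcal P(\eta-\delta)$ and $p_2=1-\mathcal P(\eta)$. Bounding the cosine by one gives

$$
p_1\le\frac{2\cosh\pi B\tau}{\cosh\pi(2B-|\eta|)\tau},\qquad p_2\le\frac{2\cosh\pi\eta\tau}{\cosh\pi B\tau}.
$$

Both are at most $4e^{-\pi\tau(B-|\eta|)}$. Switching $g$ off for $|t|>T/2$ changes each amplitude by at most $\int_{|t|>T/2}g\,dt\le4g_0\tau e^{-T/2\tau}$. Hence

$$
1-F\le2\Big[2e^{-\pi\tau(|\delta|-2|\eta|)/4}+4g_0\tau e^{-T/2\tau}\Big]^2 .
\tag{19}
$$

For $|\delta|/2\pi=250$ MHz, $\tau=4.5$ ns and $T=81$ ns, the bound is below $4\times10^{-4}$. It holds for every $g_0/2\pi$ between 62.5 and 125 MHz and every $|\eta|/2\pi\le10$ MHz. The resonant CZ pulse of Ref. [2] is faster and uses weaker coupling, but it requires a calibrated area. The present pulse tolerates a factor of two in the coupling.

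### B. Gate error during external driving

Let $s_j\le1$ be the singular values of $A$, and let $L=1-\frac14\sum_js_j^2$ be the mean leakage. For $V=W$ we have $\operatorname{tr}W^\dagger A=\sum_js_j$, which lies between $4(1-L)$ and $4\sqrt{1-L}$. Therefore

$$
L\le1-F\le\tfrac95L .
\tag{20}
$$

Once $\theta$ and the single-qubit operations are calibrated, leakage is the only coherent error left.

Appendix B proves that leakage can be made arbitrarily small. Suppose $|E_1|$ differs from $|E_2|$, $|E_3|$ and $3|E_3|$, which excludes one-photon collisions. Then for every target $\theta\in(0,\pi/2)$ and all large $T$, a pulse of the form (12) attains this angle exactly, with $L=O(T^{-2})$. We do not have a sharp numerical bound on $L$ at a given short duration.

The symmetry also creates a leakage channel of its own. All states $|\widetilde{nn}\rangle$ have zero energy, so the two tones couple $|\widetilde{10}\rangle$ and $|\widetilde{01}\rangle$ resonantly to $|\widetilde{22}\rangle$ by three-photon transitions. At leading order in $g$ and $\Omega$, the ratio of this matrix element to $|\alpha|/2$ is (Appendix C)

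$$
r=\frac{\Omega^2|\Delta\delta|}{(\Delta+\delta)^2\,|(2\Delta+\delta)(2\Delta+3\delta)|}.
\tag{21}
$$

Small detunings suppress it. The illustration in Sec. III B has $r\approx1.3\times10^{-3}$, so the estimated leakage through this channel is of order $(r\theta)^2\sim10^{-6}$.

### C. Error from an imperfect mirror

The exact statements concern Eq. (1). A device departs from it in several ways, which we estimate perturbatively for the same illustration.

1. *Mismatch.* Setting $\delta_{1,2}=\pm\delta+\epsilon$ adds $\frac\epsilon2\sum_qn_q(n_q-1)$. This gives $\zeta_s\simeq\epsilon\sin^2\beta_2$, about 10 kHz per MHz of mismatch. It shifts the CZ phase by $-\epsilon$ times the mean time spent in $|20\rangle$ and $|02\rangle$.

2. *Counter-rotating terms.* With $\Sigma=\omega_1+\omega_2$, these give
$$\zeta_s\simeq2g^2\Big[\frac1{\Sigma+\delta}+\frac1{\Sigma-\delta}-\frac2\Sigma\Big],$$
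about 40 Hz for $\bar\omega/2\pi=4.2$ GHz.

3. *Matrix elements.* Like Ref. [8], we used harmonic matrix elements. If the ratio of the $1\to2$ and $0\to1$ elements is $\rho_q$ instead of $\sqrt2$, then $\zeta_s\simeq g^2(\rho_2^2-\rho_1^2)/(\Delta+\delta)$. The oscillator-strength sum rule gives $\rho_q^2\simeq2(1\pm\delta_q/\omega_q)$ for charge and flux, respectively. Purely capacitive coupling thus leaves about 0.1 MHz. Balanced capacitive and inductive coupling [18] cancels this first-order term.

In the driven mode, unequal drive matrix elements, violations of Eq. (6), an error in $\bar\omega$ and non-Kerr corrections to higher levels also break the symmetry. Spectator qubits are not covered by our analysis.

## V. Summary

We have replaced the calibrated cancellation of the PF gate by a symmetry. For qubits with equal and opposite anharmonicities, a mirrored drive is $ZZ$-free throughout the region $\det A>0$, whatever its amplitude or shape. Idling and entangling can then take place at one fixed circuit setting, and the remaining coherent error of the calibrated gate is leakage. Without driving, the conditional phase is quantized for arbitrary waveforms, and Eq. (19) bounds the CZ error uniformly in the controls. The main demand on an experiment is to match the anharmonicities and matrix elements of the two qubits.

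## Appendix A: Normal form of a mirrored gate

For bounded drives, the propagator exists without truncation. Acting on a state with at most $N$ excitations, the $j$th Dyson term in the drive has norm at most $(cT)^j\sqrt{(N+j)!/N!}\,/j!$ for a constant $c$. These bounds are summable.

By Eq. (8), $R=AG$ is Hermitian. Since $\det G=-1$, the condition $\det A>0$ means that $R$ has one or three negative eigenvalues and no zero eigenvalue. From $A=|R|\operatorname{sgn}(R)\,G$ we read off $W=\operatorname{sgn}(R)\,G$. Hence, up to a global sign,

$$
W=(1-2|w\rangle\langle w|)\,G
\tag{A1}
$$

for some unit vector $w$.

To prove Eq. (9), conjugate by $S\otimes I$. This turns $G$ into SWAP and $w$ into a unit vector $w'$. Write its Schmidt decomposition as $w'=(u\otimes v)w_0$, with

$$
w_0=\cos\varphi\,|01\rangle-\sin\varphi\,|10\rangle,\qquad 0\le\varphi\le\pi/4 .
$$

Then

$$
(1-2|w'\rangle\langle w'|)\,\mathrm{SWAP}=(u\otimes v)\,(1-2|w_0\rangle\langle w_0|)\,\mathrm{SWAP}\,(v^\dagger\otimes u^\dagger).
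$$

The operator $(1-2|w_0\rangle\langle w_0|)\,\mathrm{SWAP}$ fixes $|00\rangle$ and $|11\rangle$. On $|01\rangle,|10\rangle$ it equals

$$
\begin{pmatrix}\sin2\varphi&-\cos2\varphi\\ \cos2\varphi&\sin2\varphi\end{pmatrix},
\tag{A2}
$$

a rotation by $\theta=\pi/2-2\varphi$. A local phase turns it into $e^{-i\theta(XX+YY)/2}$, and local Clifford gates turn $XX+YY$ into $ZX+YZ$. This proves Eq. (9). It also shows that $\cos\theta$ is the concurrence of $w$, so $\theta$ varies continuously with the pulse.

To prove Eq. (10), write $G=1-2|s\rangle\langle s|$ with $|s\rangle=(|10\rangle-i|01\rangle)/\sqrt2$. Choose the phase of $w$ so that $w=\cos\chi\,s+\sin\chi\,y$, with $y$ a unit vector orthogonal to $s$. The product of the two reflections in Eq. (A1) is a rotation:

$$
W=e^{-iK},\qquad K=2i\chi\,(|y\rangle\langle s|-|s\rangle\langle y|).
\tag{A3}
$$

Since $ZZ|s\rangle=-|s\rangle$, we have $\langle y|ZZ|s\rangle=0$, and Eq. (10) follows.

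Passing to the rotating frames of the individual qubits replaces $A$ by $e^{iH_0T/2}Ae^{iH_0T/2}$, where $H_0$ is the idle Hamiltonian. Because $H_0$ anticommutes with $G$, the product $AG$ stays Hermitian. Both results therefore hold in those frames too.

## Appendix B: Driven Hamiltonian

Equation (3) gives $\langle\widetilde{11}|b_q^\dagger|\tilde x\rangle=\langle11|e^{i\gamma J_y}a_q^\dagger|x\rangle$ for $x=10,01$. We also have

$$
e^{-i\gamma J_y}|11\rangle=\cos\gamma\,|11\rangle+\frac{\sin\gamma}{\sqrt2}\big(|02\rangle-|20\rangle\big).
$$

The matrix elements between dressed computational states are therefore:

| Operator | $00\to01$ | $10\to11$ | $00\to10$ | $01\to11$ |
|---|---|---|---|---|
| $b_1^\dagger$ | $0$ | $-\sin\gamma$ | $1$ | $\cos\gamma$ |
| $b_2^\dagger$ | $1$ | $\cos\gamma$ | $0$ | $\sin\gamma$ |

The tone $e^{i\nu t}$ in Eq. (12) is resonant with the first two transitions and carries the operator $b_1^\dagger+\kappa b_2^\dagger$. Since $\sin\gamma=\kappa(1+\cos\gamma)$, its two elements are $\kappa$ and $-\kappa$. This gives $\frac12\Omega\kappa\,ZX$.

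The tone $e^{-i\nu t}$ is resonant with the last two transitions and carries $i(\kappa b_1^\dagger-b_2^\dagger)$. Its elements are $i\kappa$ and $-i\kappa$, which gives $\frac12\Omega\kappa\,YZ$. This establishes Eq. (13).

To control the remainder, let $\Omega(t)=\lambda\,h(t/T)/T$. Here $h$ is even and continuously differentiable, with unit area on $[-\frac12,\frac12]$, and $\lambda$ lies in a fixed bounded interval. In the interaction picture the drive $V_I$ satisfies

$$
(V_I-H_{\rm eff})P=\Omega(t)\sum_je^{i\mu_jt}B_j .
\tag{B1}
$$

The sum is finite, and each $B_j$ maps the computational space into $N\le3$.

Transitions that leave the computational space go from energy $\pm E_1/2$ to $\pm E_2$, or from $0$ to $\pm E_3/2$ or $\pm3E_3/2$. The tones supply $\pm E_1/2$. Under the conditions of Sec. IV B, none of these transitions is resonant. The remaining terms within the computational space oscillate at $\pm E_1$. Thus every $\mu_j\ne0$.

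Let $U_I$ and $U_e$ be generated by $V_I$ and $H_{\rm eff}$, starting at $-T/2$. Then

$$
U_I^\dagger U_eP-P=i\sum_j\int_{-T/2}^{T/2}\Omega\,e^{i\mu_jt}\,U_I^\dagger B_jU_eP\,dt .
\tag{B2}
$$

Integrate by parts once. The boundary terms are $O(1/T)$. The remaining integrands contain $\dot\Omega$, $\Omega V_IB_j$ or $\Omega B_jH_{\rm eff}$, and each is $O(T^{-2})$. The unbounded operator $V_I$ acts here only on states with $N\le3$. Hence $\|(U_I-U_e)P\|=O(1/T)$, uniformly in $\lambda$.

It follows that $L=O(T^{-2})$ and that $\det A>0$ for large $T$. Also $\theta\to|\lambda\kappa|$ whenever $|\lambda\kappa|<\pi/2$. Since $\kappa\ne0$ for $g\delta\ne0$ and $\theta$ is continuous in $\lambda$, the intermediate value theorem gives a $\lambda$ at which $\theta$ equals the target exactly.

## Appendix C: Resonant leakage

At zeroth order in $g$, Q1 in the frame of its CR tone has the Hamiltonian

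$$
h_0=\Delta n+\tfrac\delta2n(n-1)+\tfrac\Omega2(a+a^\dagger).
$$

Up to a phase rotation, Q2 in the frame of its tone has $-h_0$. Let $|j)$ denote the eigenstates of $h_0$. To first order in $g$, the resonant element between $|22\rangle$ and $|10\rangle$ has magnitude $|g\,(0|a|2)\,(2|a|1)|$. The element for $|01\rangle$ has the same magnitude.

Perturbation theory in $\Omega$ gives, at leading order,

$$
(0|a|2)=\frac{\Omega}{\sqrt2}\Big(\frac1{\Delta+\delta}-\frac1\Delta\Big),
$$

$$
(2|a|1)=\frac{\sqrt2\,\Omega^2}{4(\Delta+\delta)}\Big[\frac1{2\Delta+\delta}-\frac2{\Delta+\delta}+\frac3{2\Delta+3\delta}\Big].
$$

The three terms in the bracket come from the $|0\rangle$, $|1\rangle$ and $|2\rangle$ components of $a|1)$. Their sum is $-2\Delta\delta/[(2\Delta+\delta)(\Delta+\delta)(2\Delta+3\delta)]$. Dividing the resulting element by $|\alpha|/2=|\Omega g\delta/[2\Delta(\Delta+\delta)]|$ gives Eq. (21).

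## Appendix D: Tunable couplers

A single detuned coupler breaks the symmetry, but a pair of modes can preserve it. Add modes $c,d$ at frequencies $\bar\omega\pm\Lambda$, with $\delta_c=-\delta_d$, and let $\Gamma$ act on $(c,d)$ as it does on $(1,2)$. Then

$$
\Gamma a_1^\dagger a_c\Gamma=a_2^\dagger a_d,\qquad \Gamma a_1^\dagger a_d\Gamma=-a_2^\dagger a_c .
$$

The undriven Hamiltonian anticommutes with $\Gamma$ for every $\Lambda$, provided the real exchange couplings satisfy

$$
g_{2d}=-g_{1c},\qquad g_{1d}=g_{2c}.
\tag{D1}
$$

The direct couplings $g_{12}$ and $g_{cd}$ are arbitrary. For large $\Lambda$ the effective coupling is $g_{12}-2g_{1c}g_{2c}/\Lambda$, which can be tuned through zero.

Let $|\widetilde{10}\rangle$ be the dressed excitation of Q1, with nonzero energy. Then $|\widetilde{01}\rangle=-i\Gamma|\widetilde{10}\rangle$ is an eigenstate of opposite energy.

In the sector $N=2$, $\Gamma$ has six even and four odd states. The Hamiltonian maps even states to odd ones, so it has at least two even zero modes. For weak coupling and no other bare degeneracy at zero, they span a space close to that of $|1_11_2\rangle$ and $|1_c1_d\rangle$. Take $|\widetilde{11}\rangle$ to be the normalized projection of $|1_11_2\rangle$ onto the kernel.

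This state is even and has zero energy. Hence $\zeta_s=0$, and Eq. (5) still holds. If $\Lambda(t)$ is even, Eqs. (7)–(10) and (20) follow unchanged. The total $ZZ$ thus vanishes over a whole region of coupler frequency and drive amplitude. The second zero mode is an additional leakage state, and it is counted in $L$.
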